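# Arithmetic lower bounds and the order of growth of the Perron–Frobenius degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yazdi proved that the Perron–Frobenius degree of a Perron number λ is at least 2π/(3η), where η is an angle determined by a non-real conjugate μ. Classical results on stochastic matrices give π/η. We use integrality to prove the bound rπ/(3η), where r is roughly 2 + log_λ(η²/|λ−μ|) and μ may be real. The constant 1/3 cannot be raised above 1/2. We also determine the Perron–Frobenius degree of every Perron number up to a factor depending only on its algebraic degree d, which answers a question of Yazdi. In particular, the largest Perron–Frobenius degree of a totally real Perron number of degree d has order exactly d².

## 1. Introduction

A *Perron number* is a real algebraic integer λ ≥ 1 that exceeds the moduli of its other conjugates. By Lind [L], these are the spectral radii of primitive non-negative integer matrices. The least size of such a matrix is the *Perron–Frobenius degree* $d_{PF}(\lambda)$.

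Throughout, λ has degree d ≥ 2, has s pairs of non-real conjugates, and has spectral ratio $\rho=\max_{\mu\ne\lambda}|\mu|/\lambda$. For a conjugate μ ≠ λ put
$$\eta=\arctan\frac{\lambda-\operatorname{Re}\mu}{|\operatorname{Im}\mu|}=\frac\pi2-\left|\arg\left(1-\frac\mu\lambda\right)\right|,$$
so that η = π/2 when μ is real.

### Known results

Following an idea of Lind, Yazdi [Y1, Theorem 1.1] proved $d_{PF}(\lambda)\ge 2\pi/(3\eta)$ when η ≤ 1.

Older results give more. For |t| < 1, let κ(t) be the least size of a stochastic matrix with eigenvalue t. Karpelevič's theorem [K] determines κ(t). We need only three facts.

* κ(t) = 2 for real t.
* κ(t) ≤ n if t lies in the convex hull of the n-th roots of unity (use a circulant). In particular this holds if |t| ≤ cos(π/n).
* (Dmitriev–Dynkin [DD].) Every eigenvalue t ≠ 1 of an n×n stochastic matrix satisfies
$$|\arg(1-t)|\le \pi/2-\pi/n.\tag{1}$$

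Put $K=K(\lambda)=\max_{\mu\neq\lambda}\kappa(\mu/\lambda)$. An irreducible non-negative matrix divided by its spectral radius is similar to a stochastic matrix. Hence
$$d_{PF}(\lambda)\ge K\ge \pi/\eta.\tag{2}$$
Equality holds for $\lambda=1+2^{1/k}$ and $\mu=1+2^{1/k}e^{2\pi i/k}$, so a substantial improvement must use more than η. The bounds in (2) hold for real matrices and say nothing useful when λ is totally real. Question 4.1 of [Y1] asks for a lower bound covering that case.

The best upper bound I know is in [Y2]. It gives an irreducible matrix of size at most $(8d/(1-\rho))^{d^2}\sqrt{|D|}$, where D is the discriminant of ℚ(λ). The version for primitive matrices also depends on the field. Question 5.2 of [Y2] asks whether d and ρ alone bound $d_{PF}$. Question 5.3 asks for improvements for special classes, including totally real and Pisot numbers. See [RZ] for a recent survey.

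### New results

**Theorem A.** *Let μ ≠ λ be any conjugate of λ, real or not. If a real number r ≥ 2 satisfies*
$$|\lambda-\mu|\le\frac{\eta^2}{52\,r^3}\,\lambda^{2-r},\tag{3}$$
*then*
$$d_{PF}(\lambda)\ge\frac{r\pi}{3\eta}.$$

Yazdi's bound is the conclusion for r = 2, and the bound π/η is the conclusion for r = 3. Neither needs (3). The new range is r > 3, where the gain is unbounded. Section 4.2 shows that 1/3 cannot be replaced by any constant greater than 1/2.

The next theorem limits how far any lower bound can go.

**Theorem B.** *There is an absolute constant C such that every Perron number of degree d ≥ 2 satisfies*
$$d_{PF}(\lambda)\le C\,d^2K\,\min(K,s+1)\,\log_\lambda(2\lambda).$$

**Corollary.** *There are constants $C_d$ depending only on d, and an absolute constant C′, such that:*

1. $K\le d_{PF}(\lambda)\le C_dK$.
2. $d_{PF}(\lambda)\le C_d(1-\rho)^{-1/2}$.
3. $d_{PF}(\lambda)\le C'd^2$ *if λ is totally real or Pisot.*

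Part 2 answers [Y2, Question 5.2] affirmatively. Theorem A shows that the factor d² is necessary.

**Theorem C.** *Let d ≥ 7.*

1. *Infinitely many totally real Perron numbers of degree d have $d_{PF}\ge d^2/108$.*
2. *There are Perron numbers λ ≥ 2 of degree d with s = 1, with K arbitrarily large, and with $d_{PF}\ge d^2K/300$.*

In both families, Theorems A and B match up to an absolute constant. For these numbers, a direct sum of scaled stochastic blocks gives a non-negative *real* matrix of size less than K + 2d that has spectral radius λ and all the conjugates as eigenvalues.

I do not determine the best constant in Theorem A, nor whether the factor min(K, s+1) in Theorem B is needed.

## 2. Proof of Theorem A

Let $A=(a_{ij})$ be an irreducible non-negative integer n×n matrix with spectral radius λ, and let Av = λv with v > 0. Set
$$P_{ij}=\frac{a_{ij}v_j}{\lambda v_i},\qquad h(i)=\log_\lambda v_i .$$
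Then P is stochastic and has eigenvalue μ/λ. Let p be its stationary distribution, and let dist denote directed distance in its graph. Since non-zero entries of A are at least 1,
$$\text{a walk of length }\ell\text{ from }a\text{ to }b\text{ has probability at least }\lambda^{-\ell+h(b)-h(a)}.\tag{4}$$

For a non-empty set S of vertices with complement T, define
$$G^S=(I-P_{TT})^{-1}=\sum_{k\ge0}P_{TT}^k,\qquad Q^S=P_{SS}+P_{ST}G^SP_{TS}.$$
The matrix $Q^S$ describes the chain observed at its visits to S. It is irreducible and stochastic, with stationary measure $p|_S$.

We will find a set S that the chain reaches quickly and for which $Q^S$ has only short simple cycles. Short cycles are useful because of the following form of an inequality of Kellogg and Stephens [KS].

**Lemma 1.** *Let Q be an irreducible stochastic matrix with positive stationary measure p. Let m be the length of its longest simple cycle. For a complex vector x put*
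$$w=\sum_{a,b}p_aQ_{ab}\,\overline{x_a}(x_a-x_b).$$
*If w ≠ 0, then m ≥ 2 and $|\arg w|\le\pi/2-\pi/m$.*

*Proof.* The numbers $p_aQ_{ab}$ form a circulation, which is a non-negative combination of simple cycles. Loops contribute zero. By Fourier expansion, a cycle of length ℓ ≥ 2 contributes a non-negative combination of the numbers 1−ζ with $\zeta^\ell=1$. These lie in the convex sector $|\arg|\le\pi/2-\pi/\ell$. ∎

Fix a real number L ≥ 1. The weights maximised in the next proof are those of random spanning forests, as used in [AG].

**Lemma 2.** *There is a non-empty vertex set $S_0$ such that:*

(a) $\operatorname{dist}(a,b)\ge L+h(b)-h(a)$ *for distinct $a,b\in S_0$;*

(b) *for every $S\supseteq S_0$, the operator $G^S$ has norm at most $n\lambda^L$ on $\ell^2(S^c,p)$.*

*Proof.* Choose $S_0$, with complement T, to maximise $\lambda^{-L|S_0|}\det(I-P_{TT})$. An empty determinant is 1. This quantity is zero for $S_0=\emptyset$ and positive otherwise, so $S_0\ne\emptyset$.

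Compare $S_0$ with $S_0\setminus\{a\}$. The Schur complement formula gives $1-Q^{S_0}_{aa}\le\lambda^{-L}$. By (4), a walk from a to a different vertex $b\in S_0$, with interior in T, has length at least $L+h(b)-h(a)$. A shortest path between distinct vertices of $S_0$ is a concatenation of such walks. This proves (a).

Now compare $S_0$ with $S_0\cup\{u\}$ for u ∈ T. Cramer's rule gives $G^{S_0}_{uu}\le\lambda^L$. Let $G=G^S$ with $S\supseteq S_0$. The entry $G_{iu}$ is the expected number of visits to u before hitting S, starting from i. Therefore
$$G_{iu}\le G_{uu}\le G^{S_0}_{uu}\le\lambda^L.$$
The same reasoning for the time-reversed chain gives $p_iG_{iu}/p_u\le G_{ii}\le\lambda^L$. Thus $\sum_uG_{iu}\le n\lambda^L$ and $\sum_ip_iG_{iu}\le n\lambda^Lp_u$. Cauchy–Schwarz gives (b). ∎

**Lemma 3.** *There is a set $S\supseteq S_0$ such that every simple cycle of $Q^S$ of length m ≥ 2 satisfies*
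$$m\le\frac{3L-1}{L(L+1)}\,n.$$

*Proof.* Let $n_0=|S_0|$. If $n_0=1$, take $S=S_0$. Assume $n_0\ge2$.

For each vertex u, choose $c(u)\in S_0$ minimising $h(a)+\operatorname{dist}(a,u)$ over $a\in S_0$. Let $\alpha_1(u)$ be this minimum, and let $\alpha_2(u)$ be the minimum over $a\ne c(u)$. For $b\in S_0$ define
$$\phi_b(u)=\min_{a\in S_0\setminus\{b\}}\bigl(h(a)+\operatorname{dist}(a,u)\bigr)=\begin{cases}\alpha_2(u)&\text{if }c(u)=b,\\ \alpha_1(u)&\text{otherwise.}\end{cases}$$
The function $\phi_b$ increases by at most 1 along each edge. We have $\phi_b(a)\le h(a)$ for $a\in S_0\setminus\{b\}$. Lemma 2(a) gives $\phi_b(b)\ge h(b)+L$ and c(b) = b.

For θ ∈ [0,L), call the elements of θ + Lℤ *levels*. Put $W=[\theta,\theta+1)+L\mathbb Z$ and
$$F=\{u\notin S_0:\alpha_1(u)\in W\},\qquad E=\{u:\alpha_2(u)\in W\},\qquad S=S_0\cup F.$$
Consider a simple cycle of $Q^S$ of length m ≥ 2 containing k vertices of $S_0$. We claim that
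$$k\le|F|+|E|.\tag{5}$$

If k ≤ 1, the cycle meets F and (5) holds. Suppose k ≥ 2. Lift the cycle to a closed walk in the graph of P that visits each vertex of S at most once. Cut this walk at $S_0$ into k segments.

A segment runs from some a to some b ≠ a. The number of levels in $(h(a),h(b)+L]$ is at least
$$1+\left\lfloor\frac{h(b)-\theta}L\right\rfloor-\left\lfloor\frac{h(a)-\theta}L\right\rfloor.$$
Summing around the cycle, we obtain at least k pairs (segment, level y).

For each pair, mark the first vertex u of the segment with $\phi_b(u)\ge y$. It exists, it is not the initial vertex, and $\phi_b(u)\in[y,y+1)$. There are two cases.

* If c(u) = b, then u ∈ E. The segment is determined by u, since it is the one ending at c(u).
* If c(u) ≠ b, then u ≠ b, so $u\notin S_0$ and u ∈ F. The segment is determined by u, since the walk visits u only once.

As L ≥ 1, the segment and u determine y. The pairs therefore inject into the disjoint union of E and F, which proves (5).

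Since also $k\le n_0$, we obtain
$$m\le|F|+k\le|F|+\frac{2}{L+1}\,n_0+\frac{L-1}{L+1}\bigl(|F|+|E|\bigr).$$
The right side does not depend on the cycle. For uniformly random θ, the means of |F| and |E| are $(n-n_0)/L$ and $n/L$. The mean of the right side is thus
$$\frac{2(n-n_0)}{L+1}+\frac{2n_0}{L+1}+\frac{(L-1)n}{L(L+1)}=\frac{(3L-1)n}{L(L+1)}.$$
Choose θ for which the right side is at most its mean. ∎

**Proof of Theorem A.** Suppose that $n<r\pi/(3\eta)$. Take L = r−1, take S from Lemma 3, and let $T=S^c$. Put $z=1-\mu/\lambda$, so that $\operatorname{Re}z=|z|\sin\eta$. By (3),
$$\sigma:=n\lambda^L|z|\le\frac{\pi\eta}{156r^2}\le\frac{\eta}{49r^2}.$$

Use the inner product $\langle f,g\rangle=\sum p_i\overline{f_i}g_i$, and put $\mathcal B(f,g)=\langle f,(I-P)g\rangle$. The Hermitian form $\mathcal E(f,g)=\frac12\bigl(\mathcal B(f,g)+\overline{\mathcal B(g,f)}\bigr)$ is positive semidefinite, because $\mathcal E(f,f)=\frac12\sum p_iP_{ij}|f_i-f_j|^2$.

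Let x be a unit vector with (I−P)x = zx. Define y to be $zG^S(x|_T)$ on T and 0 on S. Lemma 2(b) gives ‖y‖ ≤ σ.

The vector (I−P)(x−y) vanishes on T and equals $(I-Q^S)(x|_S)$ on S. Consequently
$$w:=\mathcal B(x,x-y)$$
is the quantity in Lemma 1 for $Q^S$ and $x|_S$. It also follows that $\mathcal B(y,x-y)=0$, so
$$|\mathcal B(y,y)|=|\mathcal B(y,x)|=|z\langle y,x\rangle|\le|z|\sigma.$$

Now $z-w=\mathcal B(x,y)=2\mathcal E(x,y)-\overline{\mathcal B(y,x)}$. Cauchy–Schwarz for $\mathcal E$ gives
$$\frac{|z-w|}{|z|}\le2\sqrt{\sigma\sin\eta}+\sigma\le\frac{15\eta}{49r}<\frac{\eta}{\pi r}\le\sin\frac{\eta}{3r}.$$
The last step uses sin u ≥ 3u/π on [0,π/6]. Hence w ≠ 0 and $|\arg w|\ge\pi/2-\eta-\eta/(3r)$.

By Lemma 1, $Q^S$ has a simple cycle of length m ≥ 2 with
$$\frac\pi m\le\eta\Bigl(1+\frac1{3r}\Bigr)\le\eta\,\frac{3L}{3L-1}.$$
Lemma 3 now gives $n\ge(L+1)\pi/(3\eta)=r\pi/(3\eta)$, a contradiction. ∎

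## 3. Proof of Theorem B

As in [L] and [Y2], we construct a finitely generated semigroup of positive elements of ℤ[λ] that is invariant under multiplication by λ. To keep it small, we use only the initial parts of a few orbits as generators. All implied constants in this section are absolute.

### 3.1. Invariant polygons generated by few points

**Lemma 4.** *Let 0 < |t| < 1 and κ = κ(t). Let 𝔽 = ℝ if t is real, and 𝔽 = ℂ otherwise. There are a positive integer q, a finite set U ⊂ 𝔽 of numbers of modulus 1, and ε ∈ (0,1), with*
$$q\le12\kappa,\qquad q|U|\le72\kappa,\qquad \varepsilon\gg|1-t^q|^2,$$
*such that $\Pi=\operatorname{conv}\{t^au:0\le a<q,\ u\in U\}$ has the following properties:*

* *Π contains $\{w\in\mathbb F:|w|\le1/2\}$;*
* *$t^mu\in(1-\varepsilon)\Pi$ for all u ∈ U and m ≥ q.*

*Proof.* For real t take q = 2, U = {±1} and ε = 1−t².

Otherwise κ ≥ 3. Put N = 12κ and γ = 3π/N = π/(4κ). Dirichlet's approximation theorem gives coprime integers j, q with 1 ≤ q ≤ N and $|q\arg t-2\pi j|\le2\pi/N$. Let k = ⌈N/q⌉ and
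$$U=\{e^{2\pi ib/(qk)}:0\le b<k\}\cup\{\pm1,\pm i\}.$$
Then q|U| ≤ 6N, and Π contains the required disc.

For 0 ≤ a < q and 0 ≤ b < k, the numbers $e^{2\pi i(aj/q+b/(qk))}$ exhaust the qk-th roots of unity. So every direction is within $\pi/(qk)+2\pi/N\le\gamma$ of the direction of some $t^au$. For |ω| = 1, the support function $H(\omega)=\max_{w\in\Pi}\operatorname{Re}(\bar\omega w)$ therefore satisfies
$$|t|^q\cos\gamma\le H(\omega)\le1.$$

Fix u ∈ U. If the angle between ω and u is at least 3γ, then the angle between ω and $t^qu$ is at least 2γ. In that case
$$\operatorname{Re}(\bar\omega t^qu)\le|t|^q\cos2\gamma\le H(\omega)\cos\gamma.$$

Suppose instead that the angle is less than 3γ. The number $t^q$ is an eigenvalue of a κ×κ stochastic matrix, so (1) gives $|\arg(1-t^q)|\le\pi/2-4\gamma$. Hence $\operatorname{Re}\bigl(\bar\omega u(1-t^q)\bigr)\ge|1-t^q|\sin\gamma$, and
$$\operatorname{Re}(\bar\omega t^qu)\le H(\omega)\bigl(1-|1-t^q|\sin\gamma\bigr).$$

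Thus $t^qu\in(1-\varepsilon)\Pi$ with $\varepsilon=\min(1-\cos\gamma,\ |1-t^q|\sin\gamma)$. It follows that tΠ ⊆ Π, which gives the inclusion for every m ≥ q.

Finally, minimality of κ gives $|t|>\cos(\pi/(\kappa-1))$. Therefore
$$|1-t^q|\le q(1-|t|)+2\pi/N\ll1/\kappa\ll\gamma,$$
and so $\varepsilon\gg|1-t^q|^2$. ∎

### 3.2. Real generators

Let f be the minimal polynomial of λ. Work in $V=\mathbb R[X]/(f)$, which contains the lattice $\Lambda=\mathbb Z[X]/(f)$. An element y ∈ V is determined by its values y(ν) at the roots ν of f. These values are arbitrary subject to $y(\bar\nu)=\overline{y(\nu)}$.

For $y=\sum_{k<d}c_kX^k$, call the numbers $c_k\lambda^k$ its *weighted coefficients*, and put $\|y\|=\sum|c_k|\lambda^k$. Let $D_\nu=(2\lambda)^{d-1}/|f'(\nu)|\ge1$. Lagrange interpolation and $|\operatorname{disc}f|\ge1$ give
$$\max_\nu|y(\nu)|\le\|y\|\le\sum_\nu D_\nu|y(\nu)|,\qquad\prod_\nu D_\nu\le(2\lambda)^{d^2}.\tag{6}$$

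Let J be the set of roots μ ≠ λ with Im μ ≥ 0. For μ ∈ J, apply Lemma 4 to $t_\mu=\mu/\lambda$ to obtain $q_\mu,U_\mu,\varepsilon_\mu,\Pi_\mu$. The gauge
$$g_\mu(w)=\min\{c\ge0:w\in c\,\Pi_\mu\}$$
is subadditive and at most 2|w|. Hence
$$\Delta(y)=y(\lambda)-\frac1{4d}\sum_{\mu\in J}g_\mu(y(\mu))$$
is superadditive, and
$$\Delta(y)\ge y(\lambda)-\tfrac12\max_\nu|y(\nu)|.\tag{7}$$

Let e ∈ V have value 1 at λ and 0 at the other roots. Let $e_\mu(w)$ have values $w,\bar w$ at $\mu,\bar\mu$ and 0 elsewhere, where w is real if μ is real. Define
$$z_\lambda=\frac e{D_\lambda},\qquad z_{\mu,u}=\frac1{D_\mu\lambda^{q_\mu}}\Bigl(\frac e{4d}+e_\mu(u)\Bigr)\quad(\mu\in J,\ u\in U_\mu).$$
Let Σ consist of the non-negative integer combinations of $z_\lambda$ and the elements $X^az_{\mu,u}$ with $0\le a<q_\mu$.

**Lemma 5.** *If Δ(y) ≥ 5d², then there is σ ∈ Σ such that every weighted coefficient of y−σ is at least 1.*

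*Proof.* Put $y'=y-3d\sum_{k<d}(X/\lambda)^k$. The subtracted element has norm 3d². Superadditivity and (7) give $\Delta(y')\ge5d^2-\frac92d^2>0$.

A boundary point of $\Pi_\mu$ is a convex combination of at most two vertices. So for each μ ∈ J, the element
$$\frac{g_\mu(y'(\mu))}{4d}\,e+e_\mu(y'(\mu))$$
is a non-negative real combination of at most two elements $X^az_{\mu,u}$ with $a<q_\mu$.

Round the coefficients down and sum over μ to obtain σ′ ∈ Σ. Then $|(y'-\sigma')(\mu)|\le2/D_\mu$ for each μ ∈ J, and $(y'-\sigma')(\lambda)\ge\Delta(y')>0$.

Add a non-negative integer multiple of $z_\lambda$ to obtain σ ∈ Σ with $0\le(y'-\sigma)(\lambda)<1/D_\lambda$. By (6), ‖y′−σ‖ ≤ 2d. Every weighted coefficient of y−σ is therefore at least 3d−2d ≥ 1. ∎

Let $m_\lambda$ and $m_\mu$ be the least integers with
$$\lambda^{m_\lambda}\ge5d^2D_\lambda,\qquad\lambda^{m_\mu-q_\mu}\ge20d^3D_\mu/\varepsilon_\mu.$$
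List $z_\lambda$ and all the $z_{\mu,u}$ as $z_1,\dots,z_I$. Let $m_1,\dots,m_I$ be the corresponding integers, and put $y_i=X^{m_i}z_i$.

Then $\Delta(y_i)\ge5d^2$. This is clear for $z_\lambda$. For the others, Lemma 4 gives
$$\Delta(X^{m_\mu}z_{\mu,u})=\frac{\lambda^{m_\mu-q_\mu}}{4dD_\mu}\bigl(1-g_\mu(t_\mu^{m_\mu}u)\bigr)\ge5d^2.$$

Put
$$m=\max(d,m_1,\dots,m_I),\qquad Y=\lambda^m,\qquad m_0=9m,\qquad y_0=10d^2(X/\lambda)^{m_0}.$$
By (7), $\Delta(y_0)\ge5d^2$. Also Y is at least each of $20d^3$, $\lambda^d$ and $\max_\nu D_\nu$.

For 0 ≤ i ≤ I, Lemma 5 gives non-negative integers $c_{ija}$ such that
$$y_i-\sum_{j=1}^I\sum_{a<m_j}c_{ija}X^az_j\tag{8}$$
has all weighted coefficients at least 1. We have $y_i(\lambda)\le Y$ and $z_j(\lambda)=\lambda^{-m_j}y_j(\lambda)\ge1/Y$. Evaluating (8) at λ therefore gives $\sum_{j,a}c_{ija}\le Y^2$.

### 3.3. Integer generators

Let $R=Y^9/(10d^2)\ge Y^8$, so that $Ry_0=X^{m_0}$. Put $\tilde z_0=1$. For j ≥ 1, round the ordinary coefficients of $Rz_j$ up to obtain $\tilde z_j=Rz_j+\xi_j\in\Lambda$.

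Then $\tilde z_j(\lambda)>0$ and $\|\xi_j\|\le d\lambda^d\le Y^2$. For a ≤ m, (6) gives $\|X^a\xi_j\|\le d\cdot Y\cdot Y\cdot Y^2\le Y^5$. Hence, for 0 ≤ i ≤ I, the lattice element
$$X^{m_i}\tilde z_i-\sum_{j,a}c_{ija}X^a\tilde z_j$$
differs from R times (8) by an element of norm at most $(Y^2+1)Y^5<R$. Its coefficients $b_{i0},\dots,b_{i,d-1}$ are thus positive integers, and
$$X^{m_i}\tilde z_i=\sum_{j,a}c_{ija}X^a\tilde z_j+\sum_{k<d}b_{ik}X^k\tilde z_0.\tag{9}$$

Form a directed multigraph with vertices (i,a), where 0 ≤ i ≤ I and $0\le a<m_i$. For $a<m_i-1$, draw one edge from (i,a) to (i,a+1). From $(i,m_i-1)$, draw $c_{ija}$ edges to (j,a) and $b_{ik}$ edges to (0,k). By (9), the positive vector with entries $\lambda^a\tilde z_i(\lambda)$ is a λ-eigenvector of the adjacency matrix.

Every vertex can reach (0,0). So the vertices reachable from (0,0) form a strongly connected subgraph with no outgoing edges. Its matrix has a positive λ-eigenvector, and hence has spectral radius λ. Since $b_{00},b_{01}>0$, it has cycles of lengths $m_0$ and $m_0-1$, so it is primitive. Therefore
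$$d_{PF}(\lambda)\le\sum_{i=0}^Im_i\le9d+10\Bigl(m_\lambda+\sum_{\mu\in J}|U_\mu|\,m_\mu\Bigr).\tag{10}$$

### 3.4. Counting vertices

Put $\ell=\log_\lambda(2\lambda)$. By (6), $m_\lambda\ll d^2\ell$.

Fix q and let $J_q=\{\mu\in J:q_\mu=q\}$. The q-th powers of the roots of f are distinct. Otherwise a Galois automorphism would give $\lambda^q=\mu^q$ for some conjugate μ ≠ λ, contrary to the Perron property.

The discriminant of $\prod_\nu(X-\nu^q)$ is thus a non-zero integer. Each difference of its roots has modulus at most $2\lambda^q$, so
$$\prod_{\mu\in J_q}|1-t_\mu^q|\ \ge\prod_{\{\nu,\nu'\}}\frac{|\nu^q-\nu'^q|}{2\lambda^q}\ \ge\ (2\lambda^q)^{-d^2/2}.$$
Combining this with (6) and $\varepsilon_\mu\gg|1-t_\mu^q|^2$ gives
$$\sum_{\mu\in J_q}m_\mu\le d(q+1)+\sum_{\mu\in J_q}\log_\lambda\frac{20d^3D_\mu}{\varepsilon_\mu}\ll qd^2\ell.$$

Since $|U_\mu|\le72K/q$, the set $J_q$ contributes $O(Kd^2\ell)$ to (10). At most min(12K, s+1) values of q occur, because q ≤ 12K and all real conjugates have q = 2. This proves Theorem B. ∎

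**Proof of the Corollary.** Only finitely many Perron numbers of degree d are less than 2. So ℓ is bounded in terms of d, and part 1 follows from Theorem B and (2).

Since K ≤ n whenever ρ ≤ cos(π/n), we have $K\ll(1-\rho)^{-1/2}$. This gives part 2.

If λ is totally real, then K = 2. If also λ < 2, Kronecker's theorem gives λ = 2cos(2π/n) for some n, and λ > 1 forces λ ≥ 2cos(2π/7). If λ is Pisot, then λ > 1.3 by Siegel [S], and ρ < 1/1.3. In both cases K and ℓ are bounded absolutely, which gives part 3. ∎

## 4. Examples

### 4.1. Proof of Theorem C

We place three roots very close to a rational number, in the spirit of Mignotte's polynomials [M]. Let $j=\lfloor(d-1)/6\rfloor\ge1$ and r = j(j+1). Then 6j < d ≤ 6(j+1), so r ≥ d²/72.

Put $H(u)=\prod_{i=1}^{d-3}(u+i/d)$, and write $H=H_0+u^{3j+1}H_1$ with $\deg H_0\le3j$. For parts 1 and 2 respectively, take
$$\Phi(w,y)=w(w-y)(w+y)\qquad\text{or}\qquad\Phi(w,y)=(w-y)(w^2+N^2y^2),$$
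where N is a fixed positive integer. For a large integer B, put $\delta=B^{-j}$ and
$$g(u)=(u-\delta)^3\bigl(H_0(u)-H(0)\bigr)+H(0)\,\Phi(u-\delta,\delta u^j)+u^{3j+4}H_1(u)-2B^{3j-d}(u-\delta)^3.$$
This polynomial is monic of degree d.

*Integrality and irreducibility.* Expand the first three summands in u and δ. Their coefficients are rational and independent of B. Each monomial $\delta^au^i$ in the first two summands has aj+i ≤ 6j < d, and the third summand does not involve δ. So if B is divisible by four times a common denominator of these coefficients, then $B^dg(y/B)\in\mathbb Z[y]$ and
$$B^dg(y/B)\equiv y^d+2(1-B^{j-1}y)^3\pmod4.$$
This polynomial is Eisenstein at 2. Hence the numbers B(1+u) with g(u) = 0 form a complete set of conjugate algebraic integers of degree d.

*Location of the roots.* Let B → ∞ through such multiples. Then $g\to u^3H(u)$. So d−3 roots tend to the simple roots −i/d of H, and they are eventually real.

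For the other three roots, observe that
$$\delta^{-3j-3}\,g(\delta+\delta^{j+1}\xi)\longrightarrow H(0)\,\Phi(\xi,1)$$
locally uniformly in ξ. By Hurwitz's theorem, the corresponding conjugates are
$$B\bigl(1+\delta+\delta^{j+1}(\xi+o(1))\bigr),\qquad\xi\in\{1,0,-1\}\ \text{ or }\ \xi\in\{1,\pm iN\}.$$
By symmetry under complex conjugation, such a conjugate is real exactly when ξ is. Its modulus is $B\bigl(1+\delta+\delta^{j+1}(\operatorname{Re}\xi+o(1))\bigr)$. So the conjugate λ belonging to ξ = 1 is a Perron number, and λ ∼ B.

*Applying Theorem A.* Let μ belong to ξ = 0 in part 1, and to ξ = iN in part 2. Then $|\lambda-\mu|=O(B^{1-r})$, while η tends to a positive limit. So (3) holds for large B, and
$$d_{PF}(\lambda)\ge\frac{d^2}{216}\cdot\frac\pi\eta.$$
In part 1, η = π/2, which gives d²/108.

In part 2, $\eta\to\eta_0=\arctan(1/N)\le\pi/4$. Put $k=\lfloor\pi/\eta_0\rfloor+1$. The number μ/λ tends to 1 in a direction strictly inside the corner of the regular k-gon at 1. Hence, for large B,
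$$N\le\frac\pi\eta\le K\le k\le\frac{5\pi}{4\eta_0}.$$
It follows that $d_{PF}(\lambda)\ge d^2K/300$ for large B. Since N is arbitrary, K can be arbitrarily large. ∎

### 4.2. The constant in Theorem A

**Proposition.** *Fix integers k, m ≥ 2. There are Perron numbers λ → ∞, with conjugates μ, such that*
$$d_{PF}(\lambda)=km,\qquad\eta\to\pi/k,\qquad|\lambda-\mu|\asymp\lambda^{2-2m}.$$

For these numbers, every fixed r ∈ [2,2m) eventually satisfies (3). So Theorem A fails if 1/3 is replaced by a constant greater than 1/2.

*Proof.* Take k copies of a path on m vertices, with edges in both directions and b loops at the first vertex. Join the last vertices in a directed k-cycle, and double one edge of that cycle. The resulting matrix is primitive of size km.

Diagonalising the weighted cycle shows that the characteristic polynomial is $\prod_{\omega^k=2}F_\omega$, where
$$F_\omega=(x-b)V^\omega_{m-1}-V^\omega_{m-2},\qquad V_0^\omega=1,\quad V_1^\omega=x-\omega,\quad V^\omega_{i+1}=xV^\omega_i-V^\omega_{i-1}.$$
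Each $F_\omega$ is linear in b with coprime coefficients, so it is irreducible in ℂ[x,b]. These factors are distinct and Galois conjugate, so their product is irreducible in ℚ[x,b]. By Hilbert's irreducibility theorem, it remains irreducible for infinitely many positive integers b. For these b, the spectral radius λ has degree km, so $d_{PF}(\lambda)=km$.

As b → ∞, $F_\omega$ has one root $x_\omega=b+O(1/b)$, and its other roots are bounded. This root satisfies $x_\omega=b+R_\omega(x_\omega)$, where $R_\omega=V^\omega_{m-2}/V^\omega_{m-1}$. Near b, the derivative of $R_\omega$ is $O(b^{-2})$. The recurrence also gives
$$R_\omega-R_{\omega'}=\frac{\omega-\omega'}{V^\omega_{m-1}V^{\omega'}_{m-1}}.$$
Therefore $x_\omega-x_{\omega'}\sim(\omega-\omega')b^{2-2m}$ for ω ≠ ω′.

The Perron root has the largest real part, so it corresponds to $\omega=2^{1/k}$. Take μ corresponding to $\omega'=2^{1/k}e^{2\pi i/k}$. ∎
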